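# A completeness theorem for first-order logic with isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsementzis introduced FOL$_\cong$, a first-order language for structures on homotopy types. He proved a calculus $\mathcal D_\cong$ sound for its homotopy semantics and asked for a completeness theorem. We give a stronger calculus in the same language and prove it sound and strongly complete. This holds at all h-levels, including $\infty$, both intuitionistically and classically. We also show that $\mathcal D_\cong$ itself is incomplete, and that no set of valid axioms of bounded quantifier rank repairs it.

## 1. Introduction

FOL$_\cong$ extends Makkai's first-order logic with dependent sorts (FOLDS) by logical sorts for isomorphisms, reflexivity and transport. These are interpreted by identity types in homotopy type theory (HoTT).

**Previous results.** The main theorem of [Ts] is the soundness of $\mathcal D_\cong$. General completeness and a Łoś-type characterization of elementary classes are Problems 2 and 4 at the end of that paper. An earlier version of that work appears to have treated completeness for groupoids. I have not been able to consult it, and nothing here depends on it.

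Makkai [Mak] and Palmgren [Pa] proved completeness theorems for dependently sorted logic, with set-valued or hyperdoctrine semantics. There, no sort is required to be a path space. Helfer [He] and Bardomiano Martínez–Henry [BH] proved homotopy invariance for related languages. Higher completeness theorems [Lu, §A.4], [MY] concern theories already presented as higher categories. Internal-language theorems [KS], [Mar] compare entire type theories with $\infty$-categories. I know of no earlier complete calculus for the homotopy semantics of FOL$_\cong$.

**What is new.**

- Theorem A extends the soundness theorem to soundness and strong completeness for a calculus $\mathcal D^+$ containing $\mathcal D_\cong$. This calculus is ordinary FOLDS logic plus one axiom scheme, whose instances use only $\top,\wedge,\forall,\exists$.
- Theorem B answers Problem 2 negatively as posed, and shows that axioms of unbounded quantifier rank must be added to $\mathcal D_\cong$.
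- Section 7 gives conservativity and explicit-witness theorems for HoTT, and solves Problem 4.

**Sources of the method.** We use the canonical-model method of Henkin and Kripke. Lemma 3 is a syntactic form of the back-and-forth argument behind Makkai's invariance theorem. Replacing auxiliary symbols by strings of quantifiers goes back to Svenonius [Sv]. Hammock localizations are used to rectify models of type theory in [KS].

## 2. The calculus and the theorems

### The language

Fix an essentially finite signature $\mathcal L$ in the sense of [Ts]. It has countably many sorts. Each sort $K$ has a finite level and a finite context $\partial K$ of arguments, whose sorts have lower level. Put $\hat K=(\partial K,x:K)$.

Finitely many sorts are non-logical, and each of these has an h-level $h(K)\in\{1,2,\dots,\infty\}$. The remaining sorts have the following forms.

| Sort | Arguments | Interpretation |
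|---|---|---|
| $x\cong_K y$ | $\partial K,\ x,y:K$ | $\mathrm{Id}(x,y)$ |
| $\rho_K(q)$ | $\partial K,\ x:K,\ q:x\cong x$ | $\mathrm{Id}(q,\mathrm{refl}_x)$ |
| $\tau(p,\alpha,\beta)$ | $\Theta,\ x,y:K,\ p:x\cong y,\ \alpha:A(x),\ \beta:A(y)$ | $\mathrm{Id}(\beta,\mathrm{trans}_p\alpha)$ |

In the last row, $A$ is a sort with $\partial A=(\Theta,x:K)$ up to reordering. Let $\bar{\mathcal L}$ be the closure of $\mathcal L$ under these three constructions, without any h-level restrictions.

Formulas are built from $\top,\bot$ by $\wedge,\vee,\to,\forall,\exists$. A sort $S$ used as a formula abbreviates $\exists s{:}S.\top$. An *$\mathcal L$-substitution* $\sigma:\Delta'\to\Delta$ replaces the variables of $\Delta$ by variables of $\Delta'$, respecting sorts. Its action is written $\phi\sigma$. The product $\Delta\times\Delta'$ is concatenation with disjoint variables.

Let $\mathcal D$ be the usual intuitionistic calculus for this language, called $\mathcal D_{\rm FOLDS}$ in [Ts]. It has no equality rules. A sequent is interderivable with its universal closure, so we treat theories as sets of sentences. The calculus $\mathcal D_\cong$ adds the axioms

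$$\exists q{:}x\cong x.\ \rho(q),\qquad\qquad \rho(q)\to\tau(q,\alpha,\alpha),$$

and the rule

$$\frac{\Delta,\ x:K,\ q:x\cong x\mid \rho(q)\wedge\theta[x,x,q]\Rightarrow\phi[x,x,q]}{\Delta,\ x,y:K,\ p:x\cong y\mid\theta\Rightarrow\phi}\ \ (\mathrm J).$$

The classical version of each calculus adds excluded middle (LEM).

### Semantics

As in [Ts], HoTT is intensional type theory with $\Pi,\Sigma,\mathrm{Id},0,1,+$, a univalent universe, and propositional truncation. An element $M$ of $\mathrm{HStruc}(\mathcal L)$ assigns to each non-logical sort a family of types of the prescribed h-level. A formula $\phi$ becomes a mere proposition $\phi^M$, with $\exists$ and $\vee$ truncated.

Our metatheory is ZFC with the inaccessible cardinals customarily used to model the universe. For a small poset $W$, the category $\mathrm{sSet}^W$ models HoTT (see §3). A *$W$-structure* is a global element of $\mathrm{HStruc}(\mathcal L)$ in this model. When $W$ is a point, we call it a *Kan structure*.

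### The new axioms

Let $\mathsf I$ be the dependent type theory with only the following ingredients:

- a type constant over $\partial K$ for each non-logical sort $K$;
- identity types, with $\mathrm{refl}$, the eliminator $J$ and its computation rule;
- for each non-logical $K$ with $h(K)=n<\infty$, a constant $\mathrm{tr}_K$ inhabiting the $n$-fold iterated identity type of $K$ in its context of arguments.

As is standard without $\Pi$-types, $J$ allows a telescope of parameters depending on the path [vdB]. For $n=1$, the constant $\mathrm{tr}_K$ connects any two points. For $n=2$, it connects any two parallel paths.

The table makes every $\bar{\mathcal L}$-context a context of $\mathsf I$. We use $\Gamma$ for contexts of $\mathsf I$ and $\Delta$ for first-order contexts.

Call a formula *Horn* if it is built from $\top$ using $\wedge,\forall,\exists$. Allowing terms of $\mathsf I$ as arguments of sorts, define $\Gamma\Vdash\eta$ by

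$$\frac{}{\Gamma\Vdash\top}\qquad
\frac{\Gamma\Vdash\eta\quad\Gamma\Vdash\zeta}{\Gamma\Vdash\eta\wedge\zeta}\qquad
\frac{\Gamma,x:A\Vdash\eta}{\Gamma\Vdash\forall x{:}A.\eta}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\Vdash\eta[t/x]}{\Gamma\Vdash\exists x{:}A.\eta}.$$

By induction, this relation is stable under substitution of terms and under judgmental equality.

**Definition.** A *witness axiom* is a Horn sentence $\eta$ of $\mathcal L$ with $\varnothing\Vdash\eta$. The calculus $\mathcal D^+$ is $\mathcal D$ together with the witness axioms.

For example, the universal closure of

$$\forall t{:}\tau(p,\alpha,\beta)\ \forall t'{:}\tau(p,\alpha,\beta')\ \exists e{:}\beta\cong\beta'.\ \top$$

is a witness axiom, with witness $e=t\cdot t'^{-1}$. Terms occur only in the finite certificate that a sentence is an axiom. All formulas in a $\mathcal D^+$-proof belong to the original language.

### Results

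**Theorem A.** For every essentially finite $\mathcal L$, every theory $T$ and every sentence $\phi$, the following are equivalent.

1. $\mathcal D^+$ derives $\phi$ from $T$.
2. For some $\psi_1,\dots,\psi_k\in T$, HoTT proves $\prod_{M:\mathrm{HStruc}(\mathcal L)}(\psi_1^M\to\dots\to\psi_k^M\to\phi^M)$.
3. For every small poset $W$, every $W$-structure satisfying $T$ satisfies $\phi$.

The same equivalence holds with classical $\mathcal D^+$ in (1), HoTT + LEM in (2), and Kan structures in (3). In that case it suffices to consider Kan structures in which every context is weakly equivalent to a countable simplicial set.

The soundness proof in [Ts] establishes (2) for each instance of each rule of $\mathcal D_\cong$, with its premises as $T$. Hence all these rules, including (J), are derivable in $\mathcal D^+$.

It is essential that $M$ is a variable in (2). If only closed terms provably satisfying $T$ counted as models, true arithmetic in relational form would have no model, since it is not recursively enumerable.

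Say that HoTT *proves* a sentence $\phi$ if it proves $\prod_M\phi^M$.

**Theorem B.**

(a) There is a signature with six non-logical sorts, all of h-level at most 3, with the following property. For every $n$, some sentence provable in HoTT is not derivable in classical $\mathcal D_\cong$ from all sentences of quantifier rank at most $n$ that hold in every Kan structure.

(b) For a single non-logical sort of h-level at least 4, including $\infty$, classical $\mathcal D_\cong$ does not prove that second homotopy groups are abelian. This remains true after adding axioms that all transport relations are bijective functional relations.

## 3. Background results

Let $\mathcal C$ be the category of contexts of $\mathsf I$. Its morphisms are lists of terms modulo judgmental equality. We use the following known facts.

**(F1)** [vdB], [BM]. The category $\mathcal C$ is a path category, and in particular a category of fibrant objects. Its fibrations are the maps isomorphic to context projections. Both endpoint projections

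$$(\Gamma,\ x,y:A,\ p:\mathrm{Id}(x,y))\to(\Gamma,\ x:A)$$

are trivial fibrations. The homotopy category is the quotient of $\mathcal C$ by the homotopy relation $\simeq$. If $r$ is a fibration and $rb\simeq a$, there is $a'\simeq b$ with $ra'=a$.

**(F2)** [DK], [Ci, Proposition 7.5.6]; see also [BHH]. The hammock localization of a category of fibrant objects gives a functor

$$\mathrm{Map}:\mathcal C^{op}\times\mathcal C\to\mathrm{sSet},$$

whose sets of components are the hom-sets of the homotopy category. Each $\mathrm{Map}(\Gamma,-)$ preserves weak equivalences. It sends the terminal object to a weakly contractible space, and pullbacks along fibrations to homotopy pullbacks. Its values are countable when $\mathcal C$ is.

**(F3)** [Sh], [KL1], [KL2]. Give $\mathrm{sSet}^W$ the injective model structure, whose cofibrations and weak equivalences are defined objectwise. It models HoTT. Types are interpreted by fibrations and identity types by path objects. Every small fibration is classified by the universe. When $W$ is a point, LEM holds.

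For a $W$-structure $M$, write $M(\Delta)$ for the interpretation of a context.

**Lemma 1.** A formula $\phi$ in context $\Delta$ determines a relation $w\models\phi(c)$, for $c\in\pi_0M(\Delta)(w)$, which obeys the Kripke clauses:

- $\top,\bot,\wedge,\vee$ are evaluated at $w$.
- $\exists x.\phi$ holds at $(w,c)$ iff $\phi$ holds at some element of $\pi_0M(\Delta,x)(w)$ over $c$.
- $\to$ and $\forall$ range over all $w'\ge w$. For $\forall$, one also ranges over all components over the image of $c$.

A sentence holds in $M$ iff it holds at every $w$.

*Proof.* A mere proposition over $Z$ is a fibration that is objectwise equivalent to an inclusion of components. It therefore determines a subfunctor of $\pi_0Z$. Every subfunctor arises this way, by fibrant replacement.

If the subfunctor of $A$ is contained in that of $B$, then $A\times_ZB\to A$ is a trivial fibration, so it has a section. Thus entailment corresponds exactly to inclusion, compatibly with pullback. On both sides the connectives and quantifiers are characterized by the same adjunctions. In $\mathrm{Set}^W$ they are given by the Kripke clauses. ∎

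## 4. From homotopical functors to structures

Each logical sort $S$ has a *core* $A$. This is $K$ for $\cong_K$ and $\rho_K$, and it is the transported sort for $\tau$. Define $i_S:\hat A\to\hat S$ in $\mathcal C$, in the three cases, by

$$x\mapsto(x,x,\mathrm{refl}_x),\qquad x\mapsto(x,\mathrm{refl}_x,\mathrm{refl}_{\mathrm{refl}_x}),$$
$$(x,\alpha)\mapsto(x,x,\mathrm{refl}_x,\alpha,\alpha,\mathrm{refl}_\alpha).$$

Up to reordering, $\hat S$ is obtained from $\hat A$ by adjoining, once or twice, a new point together with a path connecting it to an existing term. So the projection $\hat S\to\hat A$ is a trivial fibration, and its section $i_S$ is a weak equivalence. The same argument applies to the interpretation of $i_S$ in $\mathrm{sSet}^W$.

Call a functor $H:\mathcal C\to\mathrm{sSet}^W$ with small values *admissible* if, at every $w$:

- $H(\varnothing)$ is weakly contractible;
- $H$ sends pullbacks along fibrations to homotopy pullbacks;
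- $H(i_S)$ is a weak equivalence for every logical sort $S$ of $\bar{\mathcal L}$.

**Proposition 2.** If $H$ is admissible, there are a $W$-structure $M$ and weak equivalences $e_\Delta:H(\Delta)\to M(\Delta)$, natural for $\mathcal L$-substitutions.

*Proof.* By induction on the level of $S\in\bar{\mathcal L}$, we interpret $S$ and construct a weak equivalence $e_S:H(\hat S)\to M(\hat S)$ lying over $e_{\partial S}$. For logical $S$ with core $A$, we also require

$$e_S\,H(i_S)=M(i_S)\,e_A.\tag{1}$$

The h-level conditions are checked at the end.

*Contexts.* Suppose all sorts in $\Delta$ have been treated. Each variable $v$ of $\Delta$, of sort $K_v$, gives a substitution $\hat v:\Delta\to\hat K_v$. The object $M(\Delta)$ is an iterated pullback of the fibrations $M(\hat K_v)\to M(\partial K_v)$. So there is a unique map $e_\Delta$ with

$$M(\hat v)\,e_\Delta=e_{K_v}H(\hat v)\quad\text{for all }v.$$

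Uniqueness gives naturality.

Both $H$ and $M$ send the square presenting $(\Delta,x:K)$ as a pullback of $\hat K\to\partial K$ to an objectwise homotopy pullback. By induction on the length of $\Delta$, the map $e_\Delta$ is a weak equivalence.

*Non-logical $S$.* Factor the composite $H(\hat S)\to H(\partial S)\to M(\partial S)$ as a weak equivalence $e_S$ followed by a small fibration. Use this fibration to interpret $S$.

*Logical $S$.* Here $M(\hat S)$ is already prescribed. Consider the square

$$\begin{array}{ccc}
H(\hat A)&\xrightarrow{\ M(i_S)e_A\ }&M(\hat S)\\
{\scriptstyle H(i_S)}\downarrow&&\downarrow\\
H(\hat S)&\longrightarrow&M(\partial S),
\end{array}$$

whose bottom map is the projection to $H(\partial S)$ followed by $e_{\partial S}$.

We check commutativity at each variable of $\partial S$. The map $i_S$ substitutes for it either a variable of $\hat A$ or the term $\mathrm{refl}_x$. In the first case, use naturality of $e$. The second case occurs only for $\rho$ and $\tau$. There, use naturality together with (1) for $\cong_K$, which has lower level than $S$.

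The left map is a split monomorphism and a weak equivalence, hence a trivial cofibration. The right map is a fibration. Let $e_S$ be a diagonal filler. It lies over $e_{\partial S}$ and satisfies (1), so it is a weak equivalence by two-out-of-three.

*The h-levels.* Let $K$ be non-logical with $h(K)=n<\infty$. Let $E$ be its $n$-fold iterated isomorphism sort, and let $r:M(\hat E)\to M(\partial E)$ be the projection. The constant $\mathrm{tr}_K$ is a section of $\hat E\to\partial E$. Therefore

$$r\,e_E\,H(\mathrm{tr}_K)=e_{\partial E}.$$

Thus $r$ has a section in the homotopy category. Since $r$ is a fibration between fibrant and cofibrant objects, it has an actual section. Internally, this section says that $K$ has h-level $n$. ∎

## 5. Evaluating first-order formulas at terms

Fix a theory $T$. In this section, $\vdash_T$ means derivability from $T$ in $\mathcal D$ alone, or in classical $\mathcal D$ in the classical case.

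Our calculus has neither terms nor equality, yet we need to evaluate its formulas at terms of $\mathsf I$. The following lemma supplies a substitute for equality.

**Lemma 3.** For every formula $\phi(d)$ in context $\Delta$, there is a Horn formula $E_\phi(d,d')$ in context $\Delta\times\Delta$ such that:

1. $\mathcal D$ proves $E_\phi(d,d')\to(\phi(d)\leftrightarrow\phi(d'))$.
2. $\Gamma\Vdash E_\phi(a,a)$ for every $a:\Gamma\to\Delta$ in $\mathcal C$.

*Proof.* Put $E_\top=E_\bot=\top$. For a binary connective, put $E_{\phi*\psi}=E_\phi\wedge E_\psi$. For either quantifier $Q$, put

$$E_{Qx:K.\phi}=\big(\forall x{:}K(d)\,\exists x'{:}K(d').\,E_\phi\big)\wedge\big(\forall x'{:}K(d')\,\exists x{:}K(d).\,E_\phi\big).$$

Both claims follow by induction. For (1), the two conjuncts match any value of the bound variable on either side with a value on the other side satisfying $E_\phi$. This transfers both existential and universal statements, intuitionistically. For (2), witness each new existential quantifier by the universal variable immediately preceding it. ∎

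For $a:\Gamma\to\Delta$ and a formula $\phi$ in context $\Delta$, write $a\rhd\phi$ if there is a Horn $\mathcal L$-formula $\eta$ in context $\Delta$ with

$$\Gamma\Vdash\eta(a)\qquad\text{and}\qquad\vdash_T\eta\to\phi.$$

The set $\{\phi:a\rhd\phi\}$ contains $\top$ and is closed under conjunction and $T$-provable implication.

Given a sort $K$ in context $\Delta$, we use the notation

$$\Gamma^+=(\Gamma,x:K(a)),\qquad\pi:\Gamma^+\to\Gamma,\qquad a^+=(a\pi,x):\Gamma^+\to(\Delta,x:K).$$

**Lemma 4.**

(a) If $a\rhd\phi$, then $ag\rhd\phi$ for every $g:\Gamma'\to\Gamma$.

(b) If $\sigma:\Delta'\to\Delta$ is an $\mathcal L$-substitution and $a:\Gamma\to\Delta'$, then $a\rhd\phi\sigma$ iff $\sigma a\rhd\phi$.

(c) If $a^+\rhd\phi$, then $a\rhd\forall x{:}K.\phi$.

*Proof.* Part (a) is stability of $\Vdash$ under substitution. For (c), if $\eta$ establishes the hypothesis, then $\forall x.\eta$ establishes the conclusion.

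For (b), if $\eta$ establishes $\sigma a\rhd\phi$, then $\eta\sigma$ establishes $a\rhd\phi\sigma$. Conversely, suppose $\eta(d')$ establishes $a\rhd\phi\sigma$. Quantifying over all variables of $\Delta'$, set

$$\zeta(d)=\exists d'.\ \eta(d')\wedge E_\phi(\sigma d',d).$$

This formula is Horn. Lemma 3(1) gives $\vdash_T\zeta\to\phi$. Taking $d'=a$ and using Lemma 3(2) gives $\Gamma\Vdash\zeta(\sigma a)$. ∎

For fixed $\Gamma$, consider all pairs $(\phi,a)$, where $\Delta$ is any $\mathcal L$-context, $\phi$ is a formula in $\Delta$, and $a:\Gamma\to\Delta$. Put $(\phi,a)\le(\psi,b)$ if $(a,b)\rhd\phi\to\psi$ in the product context.

**Lemma 5.** This relation is a preorder. Its poset reflection $P(\Gamma)$ is a countable Heyting algebra, and is Boolean in the classical case. Write $[\phi;a]$ for the class of $(\phi,a)$.

(a) We have $[\phi\sigma;a]=[\phi;\sigma a]$, and $[-;a]$ preserves the propositional connectives.

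(b) The maps $g^*[\phi;a]=[\phi;ag]$ are Heyting homomorphisms, functorial in $g$.

(c) If $a':\Gamma\to(\Delta,x:K)$ lies over $a$, then
$$[\forall x.\phi;a]\le[\phi;a']\le[\exists x.\phi;a].$$

(d) For $u\in P(\Gamma)$:

- if $\pi^*u\le[\phi;a^+]$, then $u\le[\forall x.\phi;a]$;
- if $[\phi;a^+]\le\pi^*u$, then $[\exists x.\phi;a]\le u$.

*Proof.* Applying Lemma 4(b) to the substitution $(\sigma,\sigma')$ gives

$$(\phi,\sigma c)\le(\psi,\sigma'c)\iff c\rhd\phi\sigma\to\psi\sigma'.\tag{2}$$

Any finitely many pairs have the form $(\phi_i,\sigma_ic)$ for a common $c$: take the product of their contexts. By (2), comparisons among them are computed in the Lindenbaum algebra of that one context, modulo the filter $\{\chi:c\rhd\chi\}$.

Reflexivity, transitivity and the universal properties of the connectives each involve finitely many pairs, so they all follow. Equation (2) also gives the identity in (a). Lemma 4(a) then gives (b). Part (c) follows from (a) and the provable implications $(\forall x.\phi)\to\phi$ and $\phi\to\exists x.\phi$.

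For (d), enlarge $\Delta$ by a product factor so that $u=[\chi;a]$. By (a), this changes none of the elements in question. It also leaves $\Gamma^+$ unchanged. The two hypotheses now read $a^+\rhd\chi\to\phi$ and $a^+\rhd\phi\to\chi$.

Apply Lemma 4(c). Since $x$ is not free in $\chi$, we obtain $a\rhd\chi\to\forall x.\phi$ and $a\rhd(\exists x.\phi)\to\chi$, respectively. ∎

In the empty context, these definitions say:

$$[\phi;()]=\top\text{ in }P(\varnothing)\iff{}\vdash_T\eta\to\phi\text{ for some witness axiom }\eta.\tag{3}$$

## 6. Proof of Theorem A

**(1) ⇒ (2).** The rules of $\mathcal D$ are sound for a variable structure $M$, by the proof in [Ts]. Such an $M$ also interprets $\mathsf I$. The eliminator with a telescope is definable using $\Pi$, and the h-level data interpret $\mathrm{tr}_K$. Induction on $\Gamma\Vdash\eta$ then produces a term of $\eta^M$ in the interpreted context. In the classical case, LEM applies because formulas are mere propositions.

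**(2) ⇒ (3).** This follows from (F3).

**(3) ⇒ (1).** We construct a canonical model.

A *long context* is a list of declarations $x_\xi:A_\xi$, indexed by a countable ordinal, in which every declaration belongs to a finite sublist that is a context of $\mathsf I$. By weakening, these finite subcontexts form a directed set.

For long $\Gamma$, define $\mathrm{Hom}(\Gamma,B)$, $\mathrm{Map}(\Gamma,B)$ and $P(\Gamma)$ as colimits over its finite subcontexts. They are countable. Lemma 5 and the lifting assertion in (F1) remain valid, since each instance involves finitely many data.

A *world* is a pair $(\Gamma,\mathfrak p)$, where $\Gamma$ is a long context and $\mathfrak p$ is a prime filter of $P(\Gamma)$ with the following property:

> If $[\exists x.\phi;a]\in\mathfrak p$, then $[\phi;a']\in\mathfrak p$ for some $a'$ over $a$.

Put $(\Gamma,\mathfrak p)\le(\Gamma',\mathfrak p')$ if $\Gamma$ is an initial segment of $\Gamma'$ and $\mathfrak p$ maps into $\mathfrak p'$. The worlds form a small poset $W$.

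**Lemma 6.** Let $F$ be a filter of $P(\Gamma)$ and let $u\notin F$. There is a world $(\Gamma',\mathfrak p)$, with $\Gamma$ an initial segment of $\Gamma'$, such that $\mathfrak p$ contains the image of $F$ and omits the image of $u$.

*Proof.* First suppose $[\exists x.\phi;a]\in F$. We claim that the filter of $P(\Gamma^+)$ generated by $\pi^*F$ and $[\phi;a^+]$ omits $\pi^*u$. Otherwise, $[\phi;a^+]\le\pi^*(f\to u)$ for some $f\in F$. Lemma 5(d) gives $[\exists x.\phi;a]\le f\to u$. Hence $u\in F$, a contradiction.

Now extend $F$ to a prime filter omitting $u$. Apply the claim successively to the countably many pairs $(\exists x.\phi,a)$ representing members of this prime filter, and take the union. The resulting filter still omits the image of $u$.

Repeat this whole procedure $\omega$ times and take the union. Every join and every existential pair in the final filter already belongs to one of the prime filters along the way. So the final filter is prime and has the required witnesses. It omits the image of $u$. ∎

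Define

$$H(B)(\Gamma,\mathfrak p)=\mathrm{Map}(\Gamma,B).$$

Filtered colimits of simplicial sets preserve weak equivalences and homotopy pullbacks. By (F2), the functor $H$ is admissible. Let $M$ be the structure supplied by Proposition 2.

At a world $w=(\Gamma,\mathfrak p)$, each $a:\Gamma\to\Delta$ determines a component $\bar a\in\pi_0M(\Delta)(w)$. By (F1) and (F2), this identifies the components with homotopy classes of maps. The lifting assertion in (F1) gives:

$$\text{Every component of }M(\Delta,x:K)(w)\text{ over }\bar a\text{ is }\overline{a'}\text{ for some }a'\text{ over }a.\tag{4}$$

**Lemma 7.** We have $(\Gamma,\mathfrak p)\models\phi(\bar a)$ iff $[\phi;a]\in\mathfrak p$.

*Proof.* Induct on $\phi$, using Lemma 1. The cases $\top,\bot,\wedge,\vee$ hold because $\mathfrak p$ is a prime filter.

*Existential quantifier.* Use (4), the defining property of worlds, and Lemma 5(c).

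*Implication.* If $[\phi\to\psi;a]\in\mathfrak p$, its image belongs to every later filter, so the Kripke clause holds. Otherwise, the filter generated by $\mathfrak p$ and $[\phi;a]$ omits $[\psi;a]$. Lemma 6 gives a later world where $\phi$ holds and $\psi$ fails.

*Universal quantifier.* If $[\forall x.\phi;a]\in\mathfrak p$, apply (4) and Lemma 5(c) at every later world. Otherwise, Lemma 5(d) shows that the filter generated by $\pi^*\mathfrak p$ omits $[\phi;a^+]$. Lemma 6 gives a later world with a counterexample. ∎

By (3), each sentence of $T$ has value $\top$. Hence $M$ satisfies $T$. If $\mathcal D^+$ does not derive $\phi$ from $T$, then (3) gives $[\phi;()]\ne\top$. Lemma 6 provides a world $w_0$ whose filter omits this element. By Lemma 7, $M$ does not satisfy $\phi$.

In the classical case, perform the construction of $M$ over the one-point poset $\{w_0\}$. Its prime filter is an ultrafilter, so Lemma 7 holds for all propositional connectives. The existential case is unchanged. The universal case follows because $\forall$ is $\neg\exists\neg$ on both sides. This gives a Kan countermodel, and each $M(\Delta)$ is weakly equivalent to the countable simplicial set $H(\Delta)$. ∎

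## 7. Consequences

The proof of (1) ⇒ (2) uses function extensionality but does not otherwise use univalence. Thus **univalence is conservative over function extensionality for FOL$_\cong$ sentences**. Likewise, adding any axioms valid in the simplicial model to HoTT + LEM yields no new FOL$_\cong$ theorems.

Theorem A also identifies the first-order theory of $\infty$-groupoids in this language. For one non-logical sort of h-level $\infty$, a set-valued FOLDS structure satisfies the witness axioms iff it satisfies the same sentences as some Kan complex. One direction is soundness. For the other, its complete theory is consistent in classical $\mathcal D^+$, so it has a Kan model.

**Corollary 8 (explicit witnesses).** HoTT proves a Horn sentence iff it is a witness axiom. Thus the truncated existential quantifiers of a provable Horn sentence can be witnessed using only variables, $\mathrm{refl}$, $J$ and the h-level data.

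*Proof.* One direction is soundness. For the other, let $W$ be the poset of finite contexts of $\mathsf I$ under end-extension. Apply Proposition 2 to $H(B)(\Gamma)=\mathrm{Map}(\Gamma,B)$.

For Horn $\eta$, induction shows that $\Gamma\models\eta(\bar a)$ implies $\Gamma\Vdash\eta(a)$. For $\exists$, use (4), which holds here for the same reason. For $\forall$, pass to $\Gamma^+$. Apply this at the empty context. ∎

**Corollary 9 (elementary classes).** Kan structures have ultraproducts satisfying Łoś's theorem. A class of Kan structures is axiomatizable in FOL$_\cong$ iff it is closed under ultraproducts and elementary equivalence.

*Proof.* Each Kan structure $M_i$ interprets all of $\mathsf I$. For an ultrafilter $U$ on a small index set, use the standard formula (compare [Lu, §E.3.3])

$$H(B)=\operatorname*{colim}_{X\in U}\prod_{i\in X}M_i(B).$$

Products and filtered colimits preserve finite limits, Kan fibrations and trivial Kan fibrations. Each $M_i(i_S)$ is a section of a trivial fibration. Hence $H$ is admissible, and Proposition 2 turns it into a structure $M$, the ultraproduct.

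The set $\pi_0M(\Delta)$ is naturally the ultraproduct of the sets $\pi_0M_i(\Delta)$. By Lemma 1, truth is computed on these sets by the Tarskian clauses. The usual induction therefore proves Łoś's theorem, and with it the necessity of the closure conditions.

For sufficiency, argue as in [CK, Theorem 4.1.12]. Let $N$ satisfy the common theory of the class, and list the sentences true in $N$ as $\phi_0,\phi_1,\dots$. Some member $M_i$ satisfies $\phi_0\wedge\dots\wedge\phi_i$, since otherwise its negation would belong to the common theory. A nonprincipal ultraproduct of the $M_i$ is elementarily equivalent to $N$. So $N$ belongs to the class. ∎

## 8. Proof of Theorem B

There is a superficial obstruction to completeness. Interpreting every transport sort as the unit type validates $\mathcal D_\cong$. So functionality of transport, although stated in [Ts, §5], does not follow from its rules. The following counterexamples survive the addition of that axiom.

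### Part (a)

Take these non-logical sorts:

- $K$, of h-level 3;
- $C(x)$ and $U(x)$ for $x:K$, of h-levels 2 and 1;
- $B(x,u)$ for $u:U(x)$, of h-level 2;
- $S(b,b')$ and $R(b,c)$ for $b,b':B(x,u)$ and $c:C(x)$, both of h-level 1.

Let $\mathcal L$ be the associated FOL$_\cong$ signature. The proof works equally for $\bar{\mathcal L}$, with (J) available at every sort.

For $m\ge2$, let $\theta_m$ assert that there exist $x:K$, $u:U(x)$, $p:x\cong x$, elements $c_0,c_1:C(x)$, and elements $b_i:B(x,u)$ for $i\in\mathbb Z/2m$, such that:

1. Among any three loops at $x$, two are isomorphic.
2. $\tau(p,c_0,c_1)$ holds.
3. The $b_i$ are pairwise non-isomorphic and exhaust $B(x,u)$ up to isomorphism.
4. $S(b_i,b_j)$ holds exactly when $j=i+1$.
5. $R(b_i,c_k)$ holds exactly when $i\equiv k\pmod2$.

**Step 1: HoTT proves $\neg\theta_m$ for even $m$.**

Two of $\mathrm{refl},p,p\cdot p$ are equal, so $p\cdot p=\mathrm{refl}$. Since $U$ is a family of propositions, $p$ lifts to a loop at $(x,u)$ whose square is trivial.

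Transport along this loop is an involution of $B(x,u)$ preserving $S$. It therefore has the form $b_i\mapsto b_{i+r}$ with $r\in\{0,m\}$. Thus $r$ is even. But transporting $R(b_0,c_0)$ gives $R(b_r,c_1)$, so $r$ is odd.

**Step 2: a set-valued structure $N_m$ satisfying $\theta_m$, for every $m\ge 2$.**

Interpret $K$ and $U$ by a singleton. Interpret both $\cong_K$ and $C$ by $\mathbb Z/2$, and $B$ by $\mathbb Z/2m$. Every other fibre is $\varnothing$ or $\{*\}$, as follows.

| Sort | Inhabited when |
|---|---|
| $S(b,b')$ | $b'=b+1$ |
| $R(b,c)$ | $b\equiv c\pmod2$ |
| $\rho_K(q)$ | $q=0$ |
| $a\cong_Aa'$, for $A\ne K$ | $a=a'$ |
| $\rho_A$, for $A\ne K$ | always |
| transport of $C$ or $\cong_K$ along $p:x\cong_Ky$ | $\beta=\alpha+p$ |
| transport of $U$ | always |
| transport along a path in a sort other than $K$ | $\alpha=\beta$ |

This covers all transport sorts, because only $C$, $U$ and $\cong_K$ have a $K$-argument on which no other argument depends. Taking $p=1$, $c_k=k$ and $b_i=i$ shows that $N_m\models\theta_m$.

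**Step 3: $N_m$ validates classical $\mathcal D_\cong$.**

Ordinary logic and the two axioms are immediate. At sorts other than $K$, isomorphism is equality, so (J) holds there.

For (J) at $K$, consider a context and choose $g_x\in\mathbb Z/2m$ for each of its $K$-variables. Act on assignments as follows:

- add $g_x$ to variables of sort $B(x,u)$;
- add $g_x\bmod2$ to variables of sort $C(x)$;
- add $g_x+g_y\bmod2$ to variables of sort $x\cong_Ky$;
- fix all other values.

Every condition in the table is invariant, so this permutes the assignments. It also preserves the truth of all formulas, by induction. At a quantifier over $K$, extend $g$ by zero. At any other quantifier, the action gives a bijection between the relevant fibres.

In the context $(\Delta,x,y:K,p:x\cong y)$, no variable of $\Delta$ depends on $y$. Acting by $g_y$ alone therefore changes $p$ to $0$ and fixes everything else. At that assignment $x=y$ and $\rho(p)$ holds, so the premise of (J) gives its conclusion.

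**Step 4: for odd $m$, the structure $N_m$ is elementarily equivalent to a Kan structure.**

Let $K$ be the classifying space of $\mathbb Z/2$, and let $U$ be the unit family. Let $C$ and $B$ be the coverings with fibres $\mathbb Z/2$ and $\mathbb Z/2m$ on which the generator acts by $+1$ and $+m$. The relation $S$ is invariant. So is $R$, since $m$ is odd. This defines a Kan structure.

Since $K$ is connected, its quantifiers can be restricted to the base point. All other sorts have homotopy-discrete fibres. With every $K$-variable at the base point, their sets of components are exactly those listed in Step 2. Induction on formulas gives elementary equivalence.

**Step 5: bounded rank cannot detect the parity of $m$.**

Let $Z_m$ be the directed cycle $\mathbb Z/2m$ with a predicate for the even elements. A sentence about $N_m$ translates, uniformly in $m$, into a first-order sentence about $Z_m$ of no greater quantifier rank. Keep the quantifiers over $B$. Replace every other quantifier by a finite conjunction or disjunction, guarded by the quantifier-free conditions in the table.

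We use the threshold form of Hanf's theorem [FSV]. Given a degree bound and $n$, there are $r,k$ such that two finite structures of that degree agree up to rank $n$ whenever each type of radius-$r$ neighbourhood occurs equally often in both, or at least $k$ times in both.

For all large $m$, the cycles $Z_m$ have the same two neighbourhood types, each occurring $m$ times. So for large even $m$, the structures $N_m$ and $N_{m+1}$ agree up to rank $n$.

By Step 4, $N_m$ then satisfies every sentence of rank at most $n$ that is valid in Kan structures. By Steps 2 and 3, these sentences do not derive $\neg\theta_m$ in classical $\mathcal D_\cong$. Step 1 completes the proof. ∎

### Part (b)

Let $K$ be the non-logical sort. Consider

$$\forall x{:}K\ \forall q{:}x\cong x\ \forall a,b,c{:}q\cong q.\quad\tau(b,a,c)\to\tau(a,b,c),$$

where $\tau$ transports the sort $q\cong q'$ in its second endpoint. This says that $a\cdot b=b\cdot a$. HoTT proves it: generalize to $q:x\cong y$, use path induction, and apply the Eckmann–Hilton theorem [UF, Theorem 2.1.6].

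Let $(Z,z_0)$ be the pointed classifying space of a nonabelian group. Interpret the sorts in Kan complexes by

$$K:=1,\qquad(x\cong_Ky):=Z,\qquad\rho_K(q):=\mathrm{Id}_Z(q,z_0).$$

Interpret both transport sorts of $\cong_K$ by $\tau(p,\alpha,\beta):=\mathrm{Id}_Z(\beta,\alpha)$. Give all remaining logical sorts their standard interpretations over these families.

Classical first-order logic is sound for any such families. The two axioms of $\mathcal D_\cong$ hold, and every transport relation is the graph of an equivalence. At sorts other than $K$, the rule (J) is ordinary path induction. At $K$, its premise gives the desired mere proposition at $p=z_0$. Since $Z$ is connected, that proposition holds for all $p$.

However, the displayed sentence now asserts that $\pi_1Z$ is abelian, which is false. ∎

## References

- [BH] C. Bardomiano Martínez and S. Henry, *Homotopy languages*, arXiv:2510.02607.
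- [BHH] I. Barnea, Y. Harpaz and G. Horel, *Pro-categories in homotopy theory*, Algebr. Geom. Topol. 17 (2017).
- [BM] B. van den Berg and I. Moerdijk, *Exact completion of path categories and algebraic set theory, Part I*, J. Pure Appl. Algebra 222 (2018).
- [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
- [DK] W. G. Dwyer and D. M. Kan, *Calculating simplicial localizations*, J. Pure Appl. Algebra 18 (1980).
- [FSV] R. Fagin, L. Stockmeyer and M. Vardi, *On monadic NP vs. monadic co-NP*, Inform. and Comput. 120 (1995).
- [He] J. Helfer, *First-order homotopical logic*, arXiv:1908.08944.
- [KL1] K. Kapulkin and P. L. Lumsdaine, *The simplicial model of univalent foundations (after Voevodsky)*, J. Eur. Math. Soc. 23 (2021).
- [KL2] K. Kapulkin and P. L. Lumsdaine, *The law of excluded middle in the simplicial model of type theory*, Theory Appl. Categ. 35 (2020).
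- [KS] K. Kapulkin and K. Szumiło, *Internal languages of finitely complete (∞,1)-categories*, Selecta Math. 25 (2019).
- [Lu] J. Lurie, *Spectral Algebraic Geometry*, manuscript, 2018.
- [Mak] M. Makkai, *First order logic with dependent sorts, with applications to category theory*, manuscript, 1995.
- [Mar] Y. Maruyama, *Homotopy type theory and elementary ∞-toposes: proof of the internal language conjecture*, arXiv:2612.00624.
- [MY] C. Mair and L. Ye, *Conceptual completeness and exodromy*, arXiv:2612.03942.
- [Pa] E. Palmgren, *Categories with families and first-order logic with dependent sorts*, Ann. Pure Appl. Logic 170 (2019).
- [Sh] M. Shulman, *All (∞,1)-toposes have strict univalent universes*, arXiv:1904.07004.
- [Sv] L. Svenonius, *On the denumerable models of theories with extra predicates*, in *The Theory of Models*, North-Holland, 1965.
- [Ts] D. Tsementzis, *First-order logic with isomorphism*, arXiv:1603.03092.
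- [UF] The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, 2013.
- [vdB] B. van den Berg, *Path categories and propositional identity types*, ACM Trans. Comput. Log. 19 (2018).
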